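\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\Qb{{\overline{\mathbb Q}}}
\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\title{Arithmetic degrees on T-varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P55, 11G50, 14L30}

\begin{document}

\begin{abstract}
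We prove the Kawaguchi--Silverman conjecture, in every dimension, for birational self-maps which are equivariant for a torus action of complexity one. For arbitrary dominant equivariant maps we show that arithmetic degrees exist and form a finite set of algebraic integers. Their equality with the dynamical degree on dense orbits is proved outside one explicit range of degrees, and is deduced from the $abc$ conjecture in that range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dominant rational self-map $f$ of a projective variety $X$ over $\Qb$ has a geometric and an arithmetic rate of growth. The first is the \emph{dynamical degree} $\delta_f=\lim_k\deg(f^k)^{1/k}$. For the second, let $h_X\geq1$ be an ample height and let $X_f(\Qb)$ be the set of points whose forward orbit avoids the indeterminacy locus of $f$. The \emph{arithmetic degree} of $P\in X_f(\Qb)$ is
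\[
\alpha_f(P)=\lim_{k\to\infty}h_X(f^k(P))^{1/k}.
\]
Kawaguchi and Silverman \cite{Sil,KS} conjectured the following.
\begin{enumerate}
\item[(KS1)] The limit exists and is an algebraic integer, and it takes finitely many values as $P$ varies.
\item[(KS2)] If the orbit of $P$ is Zariski dense, then $\alpha_f(P)=\delta_f$.
\end{enumerate}
The upper limit is always at most $\delta_f$ \cite{Mat}, so the difficulty in (KS2) is to bound heights from below. The finiteness in (KS1) fails for some birational maps \cite{LS}, while (KS2) is open in general.

Silverman proved both statements for monomial maps \cite{Sil}; see also \cite{Lin}. These are the basic equivariant maps of toric varieties. We treat the next case, in which a torus $T$ acts effectively on $X$ and $\dim X=\dim T+1$. Such an $X$ is a \emph{T-variety of complexity one}.

In order to state our results, call $f$ \emph{equivariant} if $f(t\cdot p)=\varphi(t)\cdot f(p)$ for some isogeny $\varphi$ of $T$. The variety $X$ is birational to $Y\times T$ for a smooth projective curve $Y$, and
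\begin{equation}\label{eq:form}
f(y,x)=\bigl(g(y),\,a(y)\varphi(x)\bigr)
\end{equation}
for a morphism $g\colon Y\to Y$ and a rational map $a\colon Y\dashrightarrow T$. Let $d=\deg g$, and let $\rho$ be the spectral radius of $\varphi$ on the character lattice. Then $\delta_f=\max(d,\rho)$.

Our first result holds for all equivariant maps.

\begin{theorem}[Theorem \ref{th:exist}]\label{th:intro1}
Every dominant equivariant rational self-map of a projective T-variety of complexity one satisfies {\rm(KS1)}.
\end{theorem}

Our main result concerns dense orbits.

\begin{theorem}[Theorem \ref{th:main}]\label{th:intro2}
Such a map satisfies {\rm(KS2)} in each of the following cases.
\begin{enumerate}
\item $d=1$.
\item $d\geq\rho$.
\item The zeros and poles of the coordinates of $a$ are preperiodic for $g$.
\item The $abc$ conjecture holds over number fields.
\end{enumerate}
If moreover $\rho>d$, then $h_X(f^k(P))\asymp\deg(f^k)$ on every dense orbit.
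\end{theorem}

\begin{cor}
The Kawaguchi--Silverman conjecture holds for every equivariant birational self-map of a projective T-variety of complexity one.
\end{cor}

Let us comment on the cases. Case (2) is immediate from the theory of canonical heights on curves. When $\rho>d$, the growth has to come from the fibers, and the factors $a(g^k(y))$ could conceivably cancel it at every step. We attach to each expanding eigenvector of $\varphi$ a divisor on $Y$. If this divisor is a twisted coboundary, then $f$ has a multiplicative eigenfunction, and Baker's theorem excludes the cancellation on dense orbits. If it is not, then cancellation forces the orbit on $Y$ to meet certain fixed points of the curve modulo very few primes. We rule this out unconditionally in cases (1) and (3). For $1<d<\rho$ and general $a$ we can only do so with the $abc$ conjecture, and an unconditional proof of (KS2) in that range is not given here.

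Finally, we mention related work. The use of Baker's theorem is due to Silverman \cite{Sil}. Matsuzawa and Sano \cite{MS} extended his theorem to self-morphisms of semi-abelian varieties. Results for cohomologically hyperbolic maps are proved in \cite{MW}; a map \eqref{eq:form} with $d=1$ is never of this kind. Following single primes along the solution of a difference equation is an idea from Halburd's work on Diophantine integrability \cite{Hal}, and the $abc$ conjecture is used to produce new primes along orbits in \cite{GNT}. We refer to \cite{Sur} for a survey of further cases of the conjecture.

\subsection{Outline of the paper}
In Section \ref{sec:prel} we put equivariant maps in the form \eqref{eq:form} and compute their degree growth. In Section \ref{sec:weights} we define the canonical weight of an orbit and prove Theorem \ref{th:intro1}. In Section \ref{sec:obs} we introduce the obstruction divisor and treat unobstructed eigenvectors. Obstructed eigenvectors are treated in Section \ref{sec:aut} for $d=1$ and in Section \ref{sec:higher} for $d\geq2$. In Section \ref{sec:main} we deduce Theorem \ref{th:intro2} and give an example.

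\medskip
\noindent\textbf{Conventions:} Varieties are irreducible and defined over $\Qb$. Ample heights are normalized to be at least $1$. We write $\asymp$ for equality up to positive multiplicative constants, for large values of the variable. The letters $c,C$ denote positive constants which may change from line to line. Standard facts on heights are taken from \cite{BG}.

\section{Preliminaries on T-varieties}\label{sec:prel}

Let $T$ be an $n$-dimensional torus with character lattice $M$ and dual lattice $N$. The character associated to $m\in M$ is denoted by $\chi^m$.

\begin{Def}
A \emph{T-variety} is a variety $X$ with an effective action of $T$. Its \emph{complexity} is $\dim X-n$. We do not require $X$ to be normal.
\end{Def}

We use three standard facts; see \cite{AH,Tim}. First, only finitely many subgroups of $T$ occur as stabilizers on $X$. Second, $X$ has a dense invariant open subset of the form $Y_0\times T$, with $T$ acting on the second factor. Third, by a theorem of Vinberg \cite{Vin}, the codimension of a general orbit in an invariant subvariety of $X$ is at most the complexity of $X$.

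Let now $X$ be projective of complexity one, and let $f$ be dominant and equivariant with respect to an isogeny $\varphi$. Define $A\colon M\to M$ by $\chi^m\circ\varphi=\chi^{Am}$. Its spectral radius $\rho$ is at least $1$.

The domain of definition of $f$ is $T$-invariant. Hence the set of points of $Y_0\times T$ at which $f$ is defined and has value in $Y_0\times T$ is of the form
\[
U=Y_1\times T,
\]
with $Y_1$ open and dense in $Y_0$. Let $Y$ be the smooth projective model of $Y_0$. After shrinking we have $Y_0\subseteq Y$. Writing $f(y,1)=(g(y),a(y))$, we obtain \eqref{eq:form} on $U$. Here $a\colon Y_1\to T$ is a morphism, and $g$ extends to an endomorphism of $Y$ of degree $d\geq1$.

\begin{Def}
The orbit of $P\in X_f(\Qb)$ is \emph{$T$-dense} if $\bigcup_k T\cdot f^k(P)$ is Zariski dense in $X$.
\end{Def}

\begin{lemma}\label{lem:orbit}
Suppose that the orbit of $P$ is $T$-dense. Then $f^k(P)\in U$ for all large $k$, and the images of these points in $Y$ are pairwise distinct.
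\end{lemma}

\begin{proof}
The points with positive-dimensional stabilizer form a proper closed invariant subset. Since $\varphi$ has finite kernel, an orbit of $f$ which enters this subset stays in it. Hence all $T$-orbits $T\cdot f^k(P)$ have dimension $n$.

They are pairwise distinct. Indeed, $f(T\cdot p)=T\cdot f(p)$, so a repetition would confine the orbit of $P$ to finitely many $T$-orbits. The lemma follows because $X\setminus U$ has dimension at most $n$, and so contains only finitely many $n$-dimensional $T$-orbits.
\end{proof}

\subsection{The dynamics on the base}\label{sec:base}
Fix an ample height $h$ on $Y$, and assume that $g$ has an infinite orbit. Then $Y$ has genus at most one. Let $y\in Y(\Qb)$ be a point with infinite orbit.

If $d\geq2$, then $h(g^k(y))\asymp d^k$ by the theory of canonical heights \cite{CS}. In genus one, note that $g$ has a fixed point and is therefore an isogeny for a suitable origin.

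If $d=1$, then in suitable coordinates $g$ is of one of the following types.
\begin{itemize}
\item[(a)] $Y=\P^1$ and $g(y)=y+1$. Then $h(g^k(y))\asymp\log k$.
\item[(m)] $Y=\P^1$ and $g(y)=qy$, with $q$ not a root of unity. Then $h(g^k(y))\asymp k$.
\item[(e)] $Y$ is an elliptic curve and $g$ is the translation by a non-torsion point $q$. Then $h(g^k(y))\asymp k^2$.
\end{itemize}
In these three cases every periodic point of $g$ is fixed. We set
\[
H(k)=d^k\quad\text{if }d\geq2,\qquad H(k)=(k+1)^2\quad\text{if }d=1.
\]
Thus $h(g^k(y))\leq CH(k)$ and $H(k+i)\leq H(k)H(i)$.

\subsection{Degree growth}
Let $r+1$ be the largest size of a Jordan block of $A$ whose eigenvalue has absolute value $\rho$, so that $\|A^k\|\asymp k^r\rho^k$.

\begin{lemma}\label{lem:deg}
We have $\delta_f=\max(d,\rho)$. If $\rho>d$, then $\deg(f^k)\asymp k^r\rho^k$.
\end{lemma}

\begin{proof}
Up to bounded factors, the sequence $\deg(f^k)$ does not depend on the birational model or on the polarization \cite{Dan}. We may therefore work on $Y\times(\P^1)^n$. We have
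\[
f^k(y,x)=\bigl(g^k(y),\,a_k(y)\varphi^k(x)\bigr),\qquad
a_k(y)=\prod_{j<k}\varphi^{k-1-j}\bigl(a(g^j(y))\bigr).
\]
The polar divisors of the coordinates give $\deg(f^k)\asymp d^k+\|A^k\|+\deg a_k$, where $\deg a_k$ is the sum of the degrees of the coordinates of $a_k$. Finally, $\deg a_k\leq C\sum_{j<k}\|A^{k-1-j}\|d^j$.
\end{proof}

\section{Canonical weights}\label{sec:weights}

Let $X$ and $f$ be as in Section \ref{sec:prel}. We consider a point $P$ such that
\begin{equation}\label{eq:setting}
f^k(P)=(y_k,x_k)\in U\ \text{ for all }k\geq0,\quad\text{with the $y_k$ pairwise distinct.}
\end{equation}
By Lemma \ref{lem:orbit}, every $T$-dense orbit has a tail of this kind.

Let $K$ be a number field over which $Y,g,a$ and $P$ are defined, and let $M_K$ be its set of places. The absolute values $\|\cdot\|_v$ are normalized so that $\sum_v\log^+\|b\|_v$ is the absolute Weil height of $b\in K$. For a finite place $v$ we put $n_v=\log(\mathrm{N}v)/[K:\Q]$, where $\mathrm{N}v$ is the size of the residue field.

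For $x\in T(K)$ define $\ell(x)=(\ell_v(x))_{v\in M_K}$, with $\ell_v(x)\in N_\R$, by
\[
\langle m,\ell_v(x)\rangle=-\log\|\chi^m(x)\|_v .
\]
At a finite place, $\ell_v(x)=n_v\ord_v(x)$ with $\ord_v(x)\in N$. We give families indexed by $M_K$ the $\ell^1$-norm. In a basis of $M$, the norm $\|\ell(x)\|$ is twice the sum of the Weil heights of the coordinates of $x$. Ample heights on two compactifications of $U$ are comparable on $U$, so
\begin{equation}\label{eq:heights}
h_X(y,x)\asymp h(y)+\|\ell(x)\|,\qquad \|\ell(a(y))\|\leq Ch(y).
\end{equation}
From $x_{k+1}=a(y_k)\varphi(x_k)$ we get, for all $m\in M_\C$,
\begin{equation}\label{eq:sum}
\langle m,\ell(x_k)\rangle=\langle A^km,\ell(x_0)\rangle+\sum_{j<k}\langle A^{k-1-j}m,\ell(a(y_j))\rangle .
\end{equation}
Write $M_\C=M^+\oplus M^-$, where $M^+$ is the sum of the generalized eigenspaces of $A$ for the eigenvalues $\lambda$ with $|\lambda|>d$, and $M^-$ is the sum of the others.

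\begin{Def}
The \emph{canonical weight} of $P$ is the linear map $\xi_P\colon M^+\to\ell^1(M_K,\C)$ given by
\[
\xi_P(m)=\langle m,\ell(x_0)\rangle+\sum_{j\geq0}\langle A^{-1-j}m,\ell(a(y_j))\rangle .
\]
\end{Def}

The series converges because $\sum_j\|A^{-j}|_{M^+}\|\,H(j)<\infty$.

\begin{prop}\label{prop:weight}
For $m\in M^+$ we have
\begin{equation}\label{eq:approx}
\bigl\|\langle m,\ell(x_k)\rangle-\xi_P(A^km)\bigr\|\leq C\|m\|\,H(k).
\end{equation}
The limit $\alpha_f(P)$ exists. It equals $d$ if $\xi_P=0$, and otherwise it equals $|\lambda|$ for an eigenvalue $\lambda$ of $A$ on $M^+$.
\end{prop}

\begin{proof}
By \eqref{eq:sum}, the difference in \eqref{eq:approx} is $-\sum_{i\geq0}\langle A^{-1-i}m,\ell(a(y_{k+i}))\rangle$. The bound follows from \eqref{eq:heights} and $H(k+i)\leq H(k)H(i)$.

For $m\in M^-$, equation \eqref{eq:sum} gives $\|\langle m,\ell(x_k)\rangle\|=O(k^Cd^k)$. Moreover $h(y_k)^{1/k}\to d$. This settles the case $\xi_P=0$.

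If $\xi_P\neq0$, the maps $\xi_P\circ A^k$ span a finite-dimensional space. Composition with $A$ acts on this space with eigenvalues among those of $A|_{M^+}$. Hence $\|\xi_P\circ A^k\|^{1/k}$ converges to the absolute value of one of them. This limit exceeds $d$, so it equals $\alpha_f(P)$ by \eqref{eq:heights} and \eqref{eq:approx}.
\end{proof}

\begin{rem}\label{rem:free}
We have $\xi_{f(P)}=\xi_P\circ A$. Thus, for an eigenvector $w\in M^+$, the vanishing of $\xi_P(w)$ is not affected by replacing $P$ with an iterate. It is not affected by enlarging $K$ either. We may therefore assume that any given finite subset of $Y$ consists of $K$-points and contains none of the $y_k$.
\end{rem}

\subsection{Existence of arithmetic degrees}

\begin{theorem}\label{th:exist}
For every $P\in X_f(\Qb)$, the limit $\alpha_f(P)$ exists and is an algebraic integer. Only finitely many values occur.
\end{theorem}

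\begin{proof}
We have $h_X(f(Q))\leq Ch_X(Q)$ wherever $f$ is defined. Therefore, if $\alpha_{f^s}(f^k(P))$ exists for some $s\geq1$ and $k\geq0$, then $\alpha_f(P)$ exists and is its $s$-th root.

The closures of the sets $\bigcup_{j\geq k}T\cdot f^j(P)$ decrease with $k$, so they stabilize to a closed invariant set $Z$. The map $f$ is defined at the generic point of each component of $Z$, and it maps $Z$ to a dense subset of $Z$. Hence it permutes the components.

Choose a large $k$ such that $f^k(P)$ lies on exactly one component $X'$, and let $s$ be the period of $X'$. Then $f'=f^s|_{X'}$ is dominant. The $f'$-orbit of $f^k(P)$ is $T$-dense in $X'$, because the points $f^{k+j}(P)$ with $s\nmid j$ lie on other components.

Let $\Gamma\subseteq T$ be the kernel of the action on $X'$. Since $f'$ is dominant, $\varphi^s(\Gamma)\subseteq\Gamma$. So $f'$ is equivariant for the torus $T'=T/\Gamma$. The eigenvalues of its isogeny $\varphi'$ are among those of $A^s$. By Vinberg's theorem, $X'$ has complexity zero or one.

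In complexity zero, the orbit enters the open $T'$-orbit, where $f'(x)=a\varphi'(x)$ with $a$ constant. The proof of Proposition \ref{prop:weight} applies with $d=1$. In complexity one, we apply Lemma \ref{lem:orbit} and Proposition \ref{prop:weight} to $f'$. We conclude that $\alpha_f(P)$ exists and equals $1$, the absolute value of an eigenvalue of $A$, or $(d')^{1/s}$, where $d'$ is the degree of $f'$ on the base curve of $X'$. These numbers are algebraic integers.

The pair $(d',s)$ is determined by $X'$, so it remains to see that only finitely many $X'$ of complexity one occur. The group $\Gamma$ is the stabilizer of a general point of $X'$, which leaves finitely many choices. A component of the fixed locus $X^\Gamma$ containing $X'$ has the same kernel $\Gamma$ and has complexity at most one. It therefore equals $X'$.
\end{proof}

\section{The obstruction divisor}\label{sec:obs}

Let $P$ satisfy \eqref{eq:setting}. In this section and the next two, we fix an eigenvalue $\lambda$ of $A$ with $|\lambda|>d$. We put $\Lambda=\Q(\lambda)\subset\C$ and fix an eigenvector $0\neq w\in M\otimes\Lambda$ for $\lambda$. Our goal is to show that $\xi_P(w)\neq0$.

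The homomorphism $M\to\Qb(Y)^*$, $m\mapsto\chi^m\circ a$, extends linearly and sends $w$ to an element $a_w\in\Qb(Y)^*\otimes\Lambda$. We write such tensor products additively.

\begin{Def}
The \emph{obstruction divisor} of $w$ is $D=\dv(a_w)\in\Div(Y)\otimes\Lambda$. We call $w$ \emph{unobstructed} if $D=(\lambda-g^*)G$ for some $G\in\Div(Y)\otimes\Lambda$, and \emph{obstructed} otherwise.
\end{Def}

We use Baker's theorem in the following form \cite[Theorem 2.1]{Bak}: logarithms of algebraic numbers which are linearly independent over $\Q$ are linearly independent over $\Qb$.

\begin{prop}\label{prop:unobs}
If $w$ is unobstructed and the orbit of $P$ is Zariski dense, then $\xi_P(w)\neq0$.
\end{prop}

\begin{proof}
The operator $g^*$ multiplies degrees of divisors by $d$. In genus one, it acts on $\Pic^0(Y)$ as an endomorphism of degree $d$, which is annihilated by a quadratic polynomial with roots of absolute value $\sqrt d$. Hence $\lambda-g^*$ is injective on $\Pic(Y)\otimes\Lambda$.

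Since $D$ is principal, it follows that $G=\dv(b)$ for some $b\in\Qb(Y)^*\otimes\Lambda$. Then $(\lambda-g^*)b-a_w$ lies in $\Qb^*\otimes\Lambda$. On this space $\lambda-g^*$ is multiplication by $\lambda-1\neq0$. After changing $b$ by a constant, we have $(\lambda-g^*)b=a_w$. Thus
\[
F=b+\chi^w\in\Qb(X)^*\otimes\Lambda\quad\text{satisfies}\quad f^*F=\lambda F.
\]

Write $F=\sum_iF_i\otimes c_i$, where the $c_i\in\Lambda$ are linearly independent over $\Q$ and each $F_i$ is the product of a function on $Y$ and a character. Since $w\neq0$, some $F_i$ is non-constant. By Remark \ref{rem:free}, we may assume that the $F_i$ are defined over $K$ and are regular and non-zero along the orbit. Put
\[
L(k)=\Bigl(-\sum_ic_i\log\|F_i(f^k(P))\|_v\Bigr)_{v\in M_K}.
\]
Then $L(k+1)=\lambda L(k)$ and $\|L(k)-\langle w,\ell(x_k)\rangle\|\leq CH(k)$. Comparing with \eqref{eq:approx} gives $L(k)=\lambda^k\xi_P(w)$.

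Suppose that $\xi_P(w)=0$, and fix $k$ and $v$. The numbers $l_i=\log\|F_i(f^k(P))\|_v$ are logarithms of algebraic numbers, and $\sum_ic_il_i=0$. Choose among them a basis $(l'_j)$ of their $\Q$-span and write $l_i=\sum_jr_{ij}l'_j$. Baker's theorem gives $\sum_ic_ir_{ij}=0$ for all $j$. Hence all $r_{ij}$ vanish, and so do all $l_i$.

By Kronecker's theorem, each $F_i(f^k(P))$ is a root of unity in $K$. So a non-constant function takes finitely many values on the orbit, which contradicts density.
\end{proof}

\subsection{Local intersection numbers}
To treat obstructed eigenvectors we work one prime at a time. Choose a finite set $S\subset M_K$ containing the archimedean places, and a smooth projective model of $Y$ over the $S$-integers on which $g$ is a finite morphism. We also require that the divisors of the coordinates of $a$ have no vertical components.

Let $v\notin S$, let $G$ be a divisor on $Y_K$ with complex coefficients, and let $y\in Y(K)\setminus\supp G$. We denote by $(G\cdot y)_v$ the intersection number over $v$ of the closures of $G$ and $y$. For $z\in Y(K)$, the integer $(z\cdot y)_v\geq0$ is positive exactly when $y\equiv z\pmod v$. We have
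\begin{equation}\label{eq:local}
(g^*G\cdot y)_v=(G\cdot g(y))_v,\qquad \sum_{v\notin S}n_v(z\cdot y)_v\leq C_z\,h(y).
\end{equation}

Put $u_v(k)=\langle w,\ord_v(x_k)\rangle$. Then
\begin{equation}\label{eq:rec}
u_v(k+1)=\lambda u_v(k)+(D\cdot y_k)_v\qquad(v\notin S).
\end{equation}
By \eqref{eq:approx},
\begin{equation}\label{eq:small}
\xi_P(w)=0\quad\Longrightarrow\quad\sum_{v\notin S}n_v|u_v(k)|\leq CH(k)\ \text{ for all }k .
\end{equation}

\section{Automorphisms of the base}\label{sec:aut}

We keep the notation of Section \ref{sec:obs} and assume that $d=1$. For a finite set $Z\subset Y(K)$ and an integer $L$, put
\[
\mathcal P_Z(L)=\{v\notin S \;:\; y_j\equiv z \ (\mathrm{mod}\ v)\text{ for some }z\in Z\text{ and some }j\leq L\}.
\]
We first bound this set from below.

\begin{lemma}\label{lem:many}
Let $g$ be of type {\rm(m)} or {\rm(e)}. Let $z\in Y(K)$ be a point which is not fixed by $g$ and is different from all $y_j$. Then $\#\mathcal P_{\{z\}}(L)\geq cL^{1/3}$ for large $L$.
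\end{lemma}

\begin{proof}
The statement is not affected by enlarging $S$. Let $\mathbb G$ be $\mathbb G_m$ or the elliptic curve, written multiplicatively, so that $g$ is the translation by $q$. For $t\in\mathbb G(K)\setminus\{1\}$ put
\[
\nu_v(t)=\log^+\|(t-1)^{-1}\|_v\qquad\text{or}\qquad \nu_v(t)=\tfrac12\log^+\|\mathsf x(t)\|_v,
\]
respectively, where $\mathsf x$ is a Weierstrass coordinate. Put $\nu=\sum_v\nu_v$. For $t\neq t'$ we have
\begin{equation}\label{eq:tri}
\nu_v(t/t')\geq\min\bigl(\nu_v(t),\nu_v(t')\bigr)-C,
\end{equation}
with $C$ independent of $v$. Indeed, at almost all places the sets $\{\nu_v\geq\tau\}\cup\{1\}$ with $\tau>0$ are subgroups. At each remaining place, $\nu_v$ agrees near the identity with minus the logarithm of the absolute value of a local parameter, up to a bounded function.

Let $t_j=y_j/z=q^jt_0$. Then $\nu(t_j)\geq cj$ for large $j$, and $\nu(q^i)\leq Ci^2$ for $i\geq1$. After enlarging $S$, for $j\leq L$ we have $\nu_v(t_j)=0$ outside $S\cup\mathcal P_{\{z\}}(L)$.

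Let $s$ be the size of this set. We may assume that $s\leq L/2$. For each of the $s+1$ integers $j\in[L-s,L]$, there is a place in the set with $\nu_v(t_j)\geq cL/s$. Two of these integers share a place. By \eqref{eq:tri}, their difference $i\in[1,s]$ satisfies
\[
cL/s-C\leq\nu_v(q^i)\leq\nu(q^i)\leq Cs^2 .
\]
Hence $L\leq Cs^3$.
\end{proof}

\begin{prop}\label{prop:aut}
If $d=1$ and $w$ is obstructed, then $\xi_P(w)\neq0$.
\end{prop}

\begin{proof}
Modulo the image of $\lambda-g^*$, we have $[g^{-1}(z)]\equiv\lambda[z]$ for every point $z$, and $[z]\equiv0$ if $z$ is fixed by $g$. So we can write
\[
D=(\lambda-g^*)G+\sum_{z\in Z}c_z[z],\qquad c_z\neq0,
\]
where $Z$ is a finite set of non-periodic points lying in distinct orbits of the group generated by $g$. Since $w$ is obstructed, $Z$ is not empty.

By Remark \ref{rem:free}, we may assume that $Z$ and the supports of $G$ and $g^*G$ consist of $K$-points and contain none of the $y_k$. Put $e_v(k)=u_v(k)+(G\cdot y_k)_v$. By \eqref{eq:local} and \eqref{eq:rec},
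\begin{equation}\label{eq:rec2}
e_v(k+1)=\lambda e_v(k)+\sum_{z\in Z}c_z(z\cdot y_k)_v .
\end{equation}
Enlarge $S$ so that, for $v\notin S$, we have $e_v(0)=0$ and the points of $Z$ are distinct modulo $v$.

Suppose that $\xi_P(w)=0$. Since the $n_v$ are bounded below, \eqref{eq:local} and \eqref{eq:small} give
\begin{equation}\label{eq:poly}
|e_v(k)|\leq C_0(k+1)^2\qquad\text{for all }v\notin S\text{ and all }k.
\end{equation}
Let $\gamma=\min_z|c_z|$. As $|\lambda|>1$, for every $L\geq2$ there is an integer $I=I(L)=O(\log L)$ with
\[
\gamma|\lambda|^I>C_0(L+I+2)^2 .
\]

\emph{Claim.} For every $v\in\mathcal P_Z(L)$ there are $z,z'\in Z$ and $1\leq i\leq I$ such that $g^i(z)\equiv z'\pmod v$.

Let $j\leq L$ be the first index for which $y_j$ is congruent to a point $z\in Z$. Then $e_v(j)=0$ and $|e_v(j+1)|\geq\gamma$ by \eqref{eq:rec2}. If none of $y_{j+1},\dots,y_{j+I}$ were congruent to a point of $Z$, we would get $|e_v(j+I+1)|\geq\gamma|\lambda|^I$, contrary to \eqref{eq:poly}. So $y_{j+i}\equiv z'$ for some $1\leq i\leq I$ and $z'\in Z$. Since $y_{j+i}\equiv g^i(z)$, the claim follows.

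By the choice of $Z$, we have $g^i(z)\neq z'$ for all $i\geq1$. Hence \eqref{eq:local} gives
\begin{equation}\label{eq:few}
\sum_{v\notin S,\ g^i(z)\equiv z'\ (\mathrm{mod}\ v)}n_v\leq C\,h(g^i(z)).
\end{equation}

In types (m) and (e), the claim and \eqref{eq:few} give
\[
\#\mathcal P_Z(L)\leq CI^3=O(\log^3L).
\]
This contradicts Lemma \ref{lem:many}.

In type (a), they give $n_v\leq C\log(I(L)+2)$ for each $v\in\mathcal P_Z(L)$. There are infinitely many places $v\notin S$ whose residue field is a prime field $\mathbb F_p$ and at which $y_0$ and the points of $Z$ are integral. At such a place, the points $y_j=y_0+j$ with $0\leq j<p$ run through $\mathbb F_p$, so $v\in\mathcal P_Z(p)$. We obtain $\log p=O(\log\log p)$ for infinitely many primes $p$, which is absurd.
\end{proof}

\section{Base maps of higher degree}\label{sec:higher}

We keep the notation of Section \ref{sec:obs} and assume that $d\geq2$. View divisors as functions on $Y(\Qb)$ and put
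\[
E_J=\sum_{j<J}\lambda^{-1-j}(g^j)^*D,\qquad E=\lim_{J\to\infty}E_J .
\]
The limit exists pointwise because $|\lambda|>d$. If $e_g(z)$ denotes the ramification index of $g$ at $z$, then
\begin{equation}\label{eq:E}
\lambda E(z)=D(z)+e_g(z)E(g(z)).
\end{equation}
Let $\Omega=\bigcup_{i\geq1}g^i(\supp D)$.

\begin{lemma}\label{lem:three}
If $w$ is obstructed, there are infinitely many points $z\notin\Omega$ with $E(z)\neq0$. For such a point, $E$ is non-zero at every iterated preimage of $z$.
\end{lemma}

\begin{proof}
If $E$ had finite support, \eqref{eq:E} would solve $D=(\lambda-g^*)G$ with complex coefficients. By linear algebra there would be a solution with coefficients in $\Lambda$. So the support of $E$ is infinite.

It is contained in $\Omega^-=\bigcup_{j\geq0}g^{-j}(\supp D)$. The set $\Omega\cap\Omega^-$ is finite. Indeed, the forward orbit of a point of $\supp D$ is either finite or has a last element in $\supp D$. This proves the first assertion.

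If $z\notin\Omega$, then $D$ vanishes on $g^{-i}(z)$ for all $i\geq1$. The second assertion now follows from \eqref{eq:E} by induction on $i$.
\end{proof}

For obstructed $w$, fix three distinct points $z_1,z_2,z_3$ as in Lemma \ref{lem:three}. We may assume that they are $K$-rational and different from all $y_k$. Put
\[
\mathcal Q(y)=\{v\notin S\;:\; y\equiv z_i\ (\mathrm{mod}\ v)\text{ for some }i\}.
\]

\begin{prop}\label{prop:prep}
If $w$ is obstructed and all points of $\supp D$ are preperiodic, then $\xi_P(w)\neq0$.
\end{prop}

\begin{proof}
The $z_i$ lie in $\Omega^-$, so they are preperiodic as well. Let $B$ be a finite set containing the $z_i$ and $\supp D$, with $g(B)\subseteq B$. Enlarge $K$ and $S$ so that the points of $g^{-1}(B)$ are $K$-rational and distinct modulo every $v\notin S$, and so that $u_v(0)=0$ for $v\notin S$.

By Siegel's theorem, $Y\setminus\{z_1,z_2,z_3\}$ has finitely many $S$-integral points. Hence $y_k\equiv z\pmod v$ for some $k$, some $v\notin S$ and some $z\in\{z_1,z_2,z_3\}$.

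For $j<k$ we have $(D\cdot y_j)_v=0$. Otherwise $z$ would be congruent to a point of $\Omega\subseteq B$, whereas $z\notin\Omega$.

For $i\geq0$, the choice of $S$ and \eqref{eq:local} give, by induction,
\[
(g^i(z)\cdot y_{k+i})_v=e_{g^i}(z)\,(z\cdot y_k)_v.
\]
It follows that $(D\cdot y_{k+i})_v=((g^i)^*D)(z)\,(z\cdot y_k)_v$. Therefore the $v$-component of $\xi_P(w)$ is
\[
n_v\sum_{j\geq0}\lambda^{-1-j}(D\cdot y_j)_v=n_v\lambda^{-k}E(z)\,(z\cdot y_k)_v\neq0.\qedhere
\]
\end{proof}

The divisor $K_Y+z_1+z_2+z_3$ has positive degree. So Vojta's inequality with truncated counting function predicts that, for some $c_1>0$,
\begin{equation}\label{eq:abc}
\sum_{v\in\mathcal Q(y)}n_v\geq c_1h(y)\qquad\text{for all but finitely many }y\in Y(K).
\end{equation}
This inequality is a consequence of the $abc$ conjecture over $K$; see \cite{vF} and \cite[Chapter 14]{BG}. For $Y=\P^1$ it amounts to the $abc$ conjecture with an arbitrarily large exponent.

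\begin{prop}\label{prop:abc}
If $w$ is obstructed and \eqref{eq:abc} holds, then $\xi_P(w)\neq0$.
\end{prop}

\begin{proof}
If $u_v(k)\neq0$, then $\ord_v$ is non-zero at $x_0$ or at some $a(y_j)$ with $j<k$. By \eqref{eq:heights}, these places satisfy $\sum n_v\leq C_2d^k$. On the other hand, \eqref{eq:abc} gives
\[
\sum_{v\in\mathcal Q(y_{k+I})}n_v\geq c_2d^{k+I}
\]
for large $k$, with $c_2$ independent of $I\geq0$. Fix $I$ with $c_2d^I\geq C_2+1$. Then the set
\[
\mathcal R_k=\{v\in\mathcal Q(y_{k+I})\;:\;u_v(k)=0\}
\]
satisfies $\sum_{v\in\mathcal R_k}n_v\geq d^k$ for large $k$.

Let $W=g^{-I}\{z_1,z_2,z_3\}$. By Lemma \ref{lem:three}, there is $\gamma>0$ such that $|E_J|\geq\gamma$ on $W$ for all large $J$. Fix such a $J$. Outside a finite set of places $S_J$, the closures of the closed points of $Y_K$ in $W\cup\supp E_J$ are pairwise disjoint.

Let $v\in\mathcal R_k\setminus S_J$. By \eqref{eq:local}, the closure of $y_k$ meets the closure of a point of $W$ over $v$. It meets no other point of $W\cup\supp E_J$ there, so $|(E_J\cdot y_k)_v|\geq\gamma$. Iterating \eqref{eq:rec} gives
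\[
|u_v(k+J)|=|\lambda|^J\,\bigl|u_v(k)+(E_J\cdot y_k)_v\bigr|\geq\gamma|\lambda|^J .
\]

Suppose that $\xi_P(w)=0$. Summing over $v$ and using \eqref{eq:small}, we obtain
\[
\gamma|\lambda|^J\Bigl(d^k-\sum_{v\in S_J\setminus S}n_v\Bigr)\leq Cd^{k+J},
\]
with $C$ independent of $k$ and $J$. Letting $k\to\infty$ gives $\gamma|\lambda|^J\leq Cd^J$ for all large $J$. This contradicts $|\lambda|>d$.
\end{proof}

\section{Height growth on dense orbits}\label{sec:main}

Let $X$ be a projective T-variety of complexity one, and let $f$ be a dominant equivariant rational self-map, written as in \eqref{eq:form}. We can now prove our main result.

\begin{theorem}\label{th:main}
Let $P\in X_f(\Qb)$ have Zariski dense orbit. Assume that $d=1$, or that $d\geq\rho$, or that the zeros and poles of the coordinates of $a$ are preperiodic for $g$, or that the $abc$ conjecture holds over number fields. Then $\alpha_f(P)=\delta_f$. If $\rho>d$, then
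\[
h_X(f^k(P))\asymp k^r\rho^k\asymp\deg(f^k).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:orbit}, we may assume \eqref{eq:setting}. If $d\geq\rho$, then $M^+=0$. Proposition \ref{prop:weight} and Lemma \ref{lem:deg} give $\alpha_f(P)=d=\delta_f$.

Let $\rho>d$. The upper bound $h_X(f^k(P))\leq Ck^r\rho^k$ follows from \eqref{eq:heights} and \eqref{eq:sum}.

For the lower bound, choose an eigenvalue $\lambda$ with $|\lambda|=\rho$ which has a Jordan block of size $r+1$. Choose $m\in M\otimes\Q(\lambda)$ such that $w=(A-\lambda)^rm$ is non-zero and $Aw=\lambda w$. If $w$ is unobstructed, then $\xi_P(w)\neq0$ by Proposition \ref{prop:unobs}. If $w$ is obstructed, the same holds by Proposition \ref{prop:aut}, \ref{prop:prep} or \ref{prop:abc}, according to the hypothesis.

Now $A^km=\binom kr\lambda^{k-r}w+o(k^r\rho^k)$. So \eqref{eq:approx} gives $\|\langle m,\ell(x_k)\rangle\|\geq ck^r\rho^k$ for large $k$. We conclude by \eqref{eq:heights} and Lemma \ref{lem:deg}.
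\end{proof}

\begin{exa}
For $b\in\Qb(y)^*$, consider the birational self-map of $\P^4$ given by
\[
f(y,x_1,x_2,x_3)=\Bigl(y+1,\;x_2,\;x_3,\;b(y)\frac{x_1}{x_2}\Bigr).
\]
It is equivariant for the three-dimensional torus which scales the $x_i$. The matrix $A$ has characteristic polynomial $t^3+t-1$. Its non-real roots $\lambda,\bar\lambda$ have absolute value $\rho\approx1.21$, and $\delta_f=\rho$. The vector $w=(\lambda^2+1,\lambda,1)$ is an eigenvector for $\lambda$, with obstruction divisor $D=\dv(b)$.

First let $b(y)=y/(2y+1)$. Then $D=[0]-[-\tfrac12]$. For each orbit $z+\Z$, the linear form $G\mapsto\sum_i\lambda^{-i}G(z+i)$ vanishes on the image of $\lambda-g^*$. For $z=0$ it takes the value $1$ on $D$, so $w$ is obstructed. Proposition \ref{prop:aut} does not require density. It shows that $h_X(f^k(P))\asymp\rho^k$ for every point with $x_1x_2x_3\neq0$ and $2y\notin\Z_{\leq0}$.

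Now let $b(y)=(y+1)(y+3)/y$. Modulo the image of $\lambda-g^*$ we have
\[
D=[-3]+[-1]-[0]-[\infty]\equiv(\lambda^3+\lambda-1)[0]=0,
\]
so $w$ is unobstructed. Here complete cancellation does occur. The curve
\[
(x_1,x_2,x_3)=(y,\,y+1,\,y+2)
\]
is invariant, and heights grow only logarithmically along the orbits on it. By Theorem \ref{th:main}, they grow like $\rho^k$ along every Zariski dense orbit.
\end{exa}

\begin{thebibliography}{GNT13}

\bibitem[AH06]{AH} K. Altmann and J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).

\bibitem[Bak75]{Bak} A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem[BG06]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[CS93]{CS} G. S. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. 89 (1993).

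\bibitem[Dan20]{Dan} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. London Math. Soc. 121 (2020).

\bibitem[vF02]{vF} M. van Frankenhuysen, \emph{The ABC conjecture implies Vojta's height inequality for curves}, J. Number Theory 95 (2002).

\bibitem[GNT13]{GNT} C. Gratton, K. Nguyen and T. J. Tucker, \emph{ABC implies primitive prime divisors in arithmetic dynamics}, Bull. London Math. Soc. 45 (2013).

\bibitem[Hal05]{Hal} R. G. Halburd, \emph{Diophantine integrability}, J. Phys. A 38 (2005).

\bibitem[KS16]{KS} S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. 713 (2016).

\bibitem[LS20]{LS} J. Lesieutre and M. Satriano, \emph{A rational map with infinitely many points of distinct arithmetic degrees}, Ergodic Theory Dynam. Systems 40 (2020).

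\bibitem[Lin19]{Lin} J.-L. Lin, \emph{On the arithmetic dynamics of monomial maps}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem[Mat20]{Mat} Y. Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. 142 (2020).

\bibitem[Mat23]{Sur} Y. Matsuzawa, \emph{Recent advances on Kawaguchi--Silverman conjecture}, preprint, 2023.

\bibitem[MS20]{MS} Y. Matsuzawa and K. Sano, \emph{Arithmetic and dynamical degrees of self-morphisms of semi-abelian varieties}, Ergodic Theory Dynam. Systems 40 (2020).

\bibitem[MW24]{MW} Y. Matsuzawa and L. Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem[Sil14]{Sil} J. H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems 34 (2014).

\bibitem[Tim11]{Tim} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.

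\bibitem[Vin86]{Vin} \`E. B. Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. 20 (1986).

\end{thebibliography}
\end{document}
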